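# The complex Tverberg–Vrećica theorem by counting zeros modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadovek and Soberón proved a topological Tverberg–Vrećica theorem in which the transversal is a complex flat and the numbers of parts are powers of one prime $p$. We give a short proof of the full statement from Sard's theorem and the classification of compact one-manifolds. It uses no cohomology or characteristic classes, and it does not assume the topological Tverberg theorem. The complex central transversal theorem follows, and the same count gives the colorful and odd-codimension versions.

## 1. Introduction

Tverberg's theorem [16] and the central transversal theorem [6, 20] extend the centerpoint theorem in two directions. The first splits a finite set into many parts whose convex hulls share a point. The second finds a single $k$-flat that lies deep inside $k+1$ measures. The following conjecture [17] would contain both.

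**Conjecture 1.1** (Tverberg and Vrećica 1993). *Let $0\le k<d$. For $i=0,\dots,k$, let $P_i\subset\mathbb R^d$ consist of $(r_i-1)(d-k+1)+1$ points. Then each $P_i$ can be split into $r_i$ parts so that one $k$-flat meets the convex hulls of all the parts.*

Karasev [8] proved a topological version when the $r_i$ are powers of a prime $p$ and $p(d-k)$ is even. Blagojević, Matschke and Ziegler [3] obtained a colorful version for $r_i=p$. Sadovek and Soberón [15, Theorem 1.8] found the complex counterpart. Write $\Delta_N$ for the $N$-dimensional simplex.

**Theorem 1.2** (Sadovek and Soberón 2024). *Let $0\le k<d$ and let $p$ be a prime. For $i=0,\dots,k$, let $r_i$ be a power of $p$, put $N_i=(r_i-1)(2d-2k+1)$, and let $f_i\colon\Delta_{N_i}\to\mathbb C^d$ be continuous. Then there is a complex $k$-flat $F\subseteq\mathbb C^d$ such that each $f_i$ sends $r_i$ points with pairwise disjoint supports into $F$.*

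Their proof shows that an equivariant Euler class does not vanish. It uses the Fadell–Husseini index, the Leray–Serre and Gysin sequences, the localization theorem, and a Leray–Hirsch computation on flag manifolds. The aim of this note is to replace all of these by one count of the endpoints of a curve.

Theorem 1.2 implies the complex central transversal theorem [15, Theorem 1.2]. Absolute continuity of the measures is not needed.

**Corollary 1.3** (Complex central transversal). *Let $0\le k<d$. For any Borel probability measures $\mu_0,\dots,\mu_k$ on $\mathbb C^d$ there is a complex $k$-flat $F$ such that $\mu_i(H)\ge 1/(2d-2k+1)$ for all $i$ and all closed real half-spaces $H\supseteq F$.*

Our tool is a Borsuk–Ulam-type theorem whose hypotheses can be checked by linear algebra.

**Theorem 1.4.** *Let $p$ be a prime and $G=G_0\times\dots\times G_k$, where $G_i=\mathbb Z_p^{\alpha_i}$. Let $V=V_0\oplus\dots\oplus V_k$ be a subrepresentation of a real $G$-representation $T$. Assume that only the factor $G_i$ acts on $V_i$, and that it fixes no nonzero vector there.*

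*Let $M$ be a connected smooth $G$-manifold without boundary, orientable if $p$ is odd, with $\dim M=\dim T-\dim V$. Let $\pi\colon M\to T$ be smooth, proper and equivariant. Suppose that $\xi_0\in M$ is fixed by $G$ and that, with $o=\pi(\xi_0)$,*

1. *$\pi^{-1}(o+V)=\{\xi_0\}$, and*
2. *$\operatorname{im}d\pi_{\xi_0}+V=T$.*

*Then the image of every continuous equivariant map $\prod_{i=0}^k G_i^{*(\dim V_i+1)}\to T$ meets $\pi(M)$.*

When $k=0$ and $M$ is a point, this is the theorem of Özaydin [13] and Volovikov [18] behind the topological Tverberg theorem for prime powers. In our application $M$ is the manifold of flats with marked points. Conditions (1) and (2) then express that $k+1$ independent points span exactly one $k$-flat.

Several ingredients have a history. Following the zeros of a generic homotopy is Bárány's method for the Borsuk–Ulam theorem [1]. It was developed by Musin [12] and applied to real central transversals by Manta and Soberón [10]. Parity counts on products of balls appear in Ramos [14] and in Chan, Chen, Frick and Hull [4], and counts modulo $p$ appear in Karasev, Hubard and Aronov [9]. The splitting of $V$ in Section 5 and the accompanying freeness argument are found in Crabb [5, Section 2], who uses them to compute Euler classes on products of spheres. Our contribution is to glue balls in these summands into a free $G$-space of dimension exactly $\dim V$, and to intersect its image directly with $\pi(M)$.

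The count also gives the optimal colorful version [15, Theorems 1.10 and 6.2].

**Theorem 1.5** (Sadovek and Soberón 2024). *In Theorem 1.2, let $r_0=\dots=r_k=p$, and color the vertices of each $\Delta_{N_i}$ using no color more than $p-1$ times. Then the points can be chosen so that no support contains two vertices of the same color.*

Section 2 fixes notation. Section 3 derives Theorem 1.2 from Theorem 1.4, and Section 4 deduces Corollary 1.3. Theorem 1.4 is proved in Section 5 and Theorem 1.5 in Section 6. The proof of the main theorem consists of Sections 3 and 5.

## 2. Notation and conventions

We put $n=d-k$. Representations are finite-dimensional and carry invariant inner products.

**Deleted joins.** For a finite group $G$, let $G^{*(N+1)}$ be the join of $N+1$ copies of $G$, one for each vertex of $\Delta_N$ (see [11]). Its points are points of $\Delta_N$ with a label from $G$ on each vertex of the support. Grouping vertices by label, we write such a point as $\biguplus_{a\in G}\lambda_ax_a$, where $\lambda_a\ge0$ and $\sum_a\lambda_a=1$. The points $x_a\in\Delta_N$ are defined when $\lambda_a>0$ and have pairwise disjoint supports. The group acts freely by translating the labels.

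**Regular values.** We use two standard facts [7, Chapters 2 and 3]. The first comes from Sard's theorem and the second from the classification of compact one-manifolds. Here $\mathcal P$ and $T$ are finite-dimensional real vector spaces.

**(A)** If $Y$ is a manifold and $h\colon\mathcal P\times Y\to T$ is a smooth submersion, then $0$ is a regular value of $h(Q,\cdot)$ for almost every $Q\in\mathcal P$.

**(B)** Let $Y$ be a manifold with boundary, of dimension $\dim T+1$. Let $h\colon Y\to T$ be smooth with compact zero set, and let $0$ be a regular value of both $h$ and $h|_{\partial Y}$. Then $h|_{\partial Y}$ has an even number of zeros. If $Y$ and $T$ are oriented, the signs of its Jacobian at these zeros sum to $0$.

## 3. The complex Tverberg–Vrećica theorem

In this section we take Theorem 1.4 for granted.

*Proof of Theorem 1.2.* Let $G_i=\mathbb Z_p^{\alpha_i}$ have order $r_i$. Put $I=G_0\sqcup\dots\sqcup G_k$ and $m=|I|=\sum_i r_i$. The group $G=\prod_iG_i$ acts on $I$ by translation in each block, and hence on

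$$T=\Big\{(y,\tau)\in(\mathbb C^d)^I\times\mathbb R^I:\ \sum_{a\in G_i}\tau_a=0\text{ for all }i\Big\}$$

and on

$$M=\{(F,y): F\text{ is a complex $k$-flat in }\mathbb C^d,\ y\in F^I\}.$$

The complex $k$-flats form a connected complex manifold of complex dimension $(k+1)n$. So $M$ is a connected complex manifold of complex dimension $(k+1)n+mk$, and in particular it is orientable. Define $\pi(F,y)=(y,0)$. This map is proper, because the flats meeting a closed ball form a compact set. In real dimensions,

$$\dim T-\dim M=(2dm+m-k-1)-2(k+1)n-2mk=(m-k-1)(2n+1)=\sum_iN_i .$$

Let $e_0=0$, let $e_1,\dots,e_k$ be the first $k$ standard basis vectors, and let $F_0$ be their complex span. Let $\xi_0\in M$ consist of $F_0$ and the points $y_a=e_i$ for $a\in G_i$. It is fixed by $G$.

Let $V_i$ be the space of those $(y,\tau)\in T$ that vanish outside the block $G_i$ and satisfy $y_a\in F_0^\perp$ and $\sum_a y_a=0$. Then $\dim V_i=(r_i-1)(2n+1)=N_i$. Since $G_i$ is transitive on its block, it fixes no nonzero vector of $V_i$.

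To check (1), suppose that $\pi(F,y)\in o+V$. The average of the $y_a$ over $G_i$ is $e_i$, so $F$ contains $e_0,\dots,e_k$. Hence $F=F_0$. For $a\in G_i$ we get $y_a-e_i\in F_0\cap F_0^\perp=\{0\}$, so $(F,y)=\xi_0$.

To check (2), first move the points $y_a$ inside $F_0$. This shows that $\operatorname{im}d\pi_{\xi_0}$ contains every $(y,0)$ with $y\in F_0^I$. Next move $e_0,\dots,e_k$ slightly, together with the flat they span. This shows that it contains every $(y,0)$ with $y$ constant on each block. Now take any vector of $T$, subtract the $F_0$-components of the $y_a$, and then subtract the block averages of the $y_a$. What remains lies in $V$, which proves (2).

Finally, define an equivariant test map $\Phi\colon\prod_iG_i^{*(N_i+1)}\to T$ by sending $\big(\biguplus_{a\in G_i}\lambda_ax_a\big)_{i=0}^k$ to

$$y_a=r_i\lambda_af_i(x_a),\qquad \tau_a=\lambda_a-\frac1{r_i}\qquad(a\in G_i),$$

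with $y_a=0$ when $\lambda_a=0$. It is continuous because the $f_i$ are bounded. By Theorem 1.4, some value of $\Phi$ has the form $\pi(F,y)$. There $\lambda_a=1/r_i$ for all $a\in G_i$. So all the points $x_a$ are defined, and $f_i(x_a)=y_a\in F$. ∎

**Remark 3.1** (A complex flat plus a real line). Let $p=2$, $k\ge1$ and $N_i=(r_i-1)(2n+2)$. Then $F$ can be taken to be a real hyperplane of a complex $k$-flat, which is [15, Theorem 1.11]. Only the family of flats in the proof changes.

Put $R=\mathbb R^{k-1}\times\mathbb C^{n+1}\subseteq\mathbb C^d$. Use the translates of the real orthogonal complements of $\ell\oplus A$, where $\ell\subseteq R$ is a real line and $A\perp\ell$ is a complex subspace of complex dimension $n$. The pairs $(\ell,A)$ form a compact connected manifold of dimension $(k+2n)+2n(k-1)=k(2n+1)$. The flats have codimension $2n+1$, so $\dim T-\dim M=(m-k-1)(2n+2)=\sum_iN_i$.

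The only flat of this family through $e_0,\dots,e_k$ is $F_0=\mathbb C^{k-1}\times\mathbb R\times\{0\}$. It moves smoothly with these points: $A$ is the orthogonal complement of the complex span of their differences, and $\ell$ is then cut out of $R$ by $k+2n$ independent linear equations. Thus (1) and (2) hold as above.

## 4. Complex central transversals

We now carry out the approximation argument indicated in [15].

*Proof of Corollary 1.3.* Put $\delta=1/(2n+1)$. For each power $r$ of $2$ and each $i$, choose a list of $(r-1)(2n+1)+1$ points so that its empirical measure $\nu_i^r$ converges weakly to $\mu_i$ as $r\to\infty$. Apply Theorem 1.2 to the affine maps that send the vertices to these lists, and call the resulting flat $F_r$. A closed half-space containing $F_r$ contains the image of a vertex from each of $r$ disjoint supports. Its $\nu_i^r$-measure is therefore at least $\delta$.

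Choose an open ball $A$ with $\mu_0(A)>1-\delta$. For large $r$ we have $\nu_0^r(A)>1-\delta$. Then $F_r$ meets $A$, since otherwise some closed half-space would contain $F_r$ and miss $A$. Passing to a subsequence, we may assume that $F_r$ converges to a complex $k$-flat $F$.

Choose isometries $\varphi_r\to\mathrm{id}$ with $\varphi_r(F_r)=F$. The measures $(\varphi_r)_*\nu_i^r$ converge weakly to $\mu_i$, and they give mass at least $\delta$ to every closed half-space $H\supseteq F$. The mass of a closed set is upper semicontinuous under weak convergence [2, Theorem 2.1], so $\mu_i(H)\ge\delta$. ∎

## 5. Equivariant maps and products of balls

In this section we prove Theorem 1.4. We first replace the product of joins by a space built from $V$ itself.

Choose the inner product so that the $V_i$ are mutually orthogonal. List bases of $G_0,\dots,G_k$ consecutively as $g_1,\dots,g_s$. Let $E_j\subseteq V$ be the subspace fixed by $g_1,\dots,g_j$, so that $V=E_0\supseteq\dots\supseteq E_s=0$. Let $U_j$ be the orthogonal complement of $E_j$ in $E_{j-1}$. Since $G$ is abelian,

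$$V=U_1\oplus\dots\oplus U_s$$

is an invariant splitting. The elements $g_1,\dots,g_{j-1}$ act trivially on $U_j$, while $g_j$ fixes no nonzero vector of $U_j$. Moreover, $V_i$ is the sum of the $U_j$ with $g_j\in G_i$.

Write $v_j$ for the $U_j$-component of $v$. Let $g_j$ act on $\mathbb C^s$ by multiplying the $j$-th coordinate by a primitive $p$-th root of unity. Define

$$B=\{v\in V:|v_j|\le1\text{ for all }j\},$$

$$X=\{(v,z)\in B\times\mathbb C^s: z_j^p=(1-|v_j|^2)^p\text{ for all }j\}.$$

The compact $G$-space $X$ is a product whose $j$-th factor consists of $p$ copies of the unit ball of $U_j$, glued along their boundary. The map

$$\iota\colon B\to X,\qquad \iota(v)=(v,\,1-|v_1|^2,\dots,1-|v_s|^2)$$

satisfies

$$\iota(g_jv)=g_j\iota(v)\quad\text{whenever }|v_j|=1. \tag{$*$}$$

**Lemma 5.1.** *The action of $G$ on $X$ is free, and there is a continuous equivariant map $X\to\prod_iG_i^{*(\dim V_i+1)}$.*

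*Proof.* Write a nontrivial element as $g=g_1^{c_1}\cdots g_j^{c_j}$ with $p\nmid c_j$. It acts on the pair $(v_j,z_j)$ as $g_j^{c_j}$, which generates the same group as $g_j$ and so fixes only $(0,0)$. Since $(v_j,z_j)\ne(0,0)$ on $X$, the action is free.

Group the factors of $X$ as $X_0\times\dots\times X_k$, according to which $G_i$ contains $g_j$. Only $G_i$ acts on $X_i$, and it acts freely. Identify each ball radially with an invariant polytope, such as the convex hull of the orbits of a basis and its negative. Then $X_i$ becomes a complex of polytopes, of dimension $\dim V_i$, whose cells are permuted linearly by $G_i$.

Number the copies of $G_i$ in the join from $0$ to $\dim V_i$. Send the barycenter of each $l$-dimensional cell to a vertex in the $l$-th copy. By freeness this can be done equivariantly, one orbit at a time. The vertices of a simplex in the barycentric subdivision come from cells of distinct dimensions, so the assignment extends linearly to $X_i$. Take the product of these maps. ∎

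*Proof of Theorem 1.4.* Suppose that the theorem fails. By Lemma 5.1, some continuous equivariant map $X\to T$ misses $\pi(M)$, which is closed because $\pi$ is proper. Approximate this map by a real polynomial map and average over $G$. We obtain an equivariant polynomial map $V\oplus\mathbb C^s\to T$ that also sends $X$ outside $\pi(M)$.

Let $\mathcal P$ be the space of equivariant polynomial maps $V\oplus\mathbb C^s\to T$ of degree at most $D$, where $D\ge|G|$ is large. The maps $Q\in\mathcal P$ with $Q(X)\cap\pi(M)=\emptyset$ form a nonempty open set.

For each $x\in X$, evaluation at $x$ maps $\mathcal P$ onto $T$. Indeed, choose a real polynomial $q$ of degree less than $|G|$ that equals $1$ at $x$ and vanishes on the rest of the orbit of $x$. Since the orbit is free, for any $w\in T$ the equivariant map $\sum_{g\in G} q(g^{-1}\,\cdot)\,gw$ takes the value $w$ at $x$.

For $Q\in\mathcal P$ consider the homotopy

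$$h\colon B\times[0,1]\times M\to T,\qquad h(v,t,\xi)=(1-t)(o+v)+t\,Q(\iota(v))-\pi(\xi).$$

For $J\subseteq\{1,\dots,s\}$, let $B_J$ be the set of $v\in B$ with $|v_j|=1$ exactly for $j\in J$. When $t>0$, varying $Q$ alone moves the value of $h$ in every direction. By (A), we can therefore fix $Q$ with $Q(X)\cap\pi(M)=\emptyset$ so that $0$ is a regular value of $h$ on every $B_J\times(0,1)\times M$. When nonempty, this manifold has dimension $\dim T+1-|J|$. Hence it contains no zeros if $|J|\ge2$.

There are no zeros at $t=1$. At $t=0$ the only zero is $(0,0,\xi_0)$, by (1), and it is nondegenerate, by (2). The zero set of $h$ is compact because $\pi$ is proper, and we have seen that it avoids the corners of $B\times[0,1]\times M$. So (B) applies once the corners are deleted. The zeros on the boundary are $(0,0,\xi_0)$ and those on the faces

$$S_j=B_{\{j\}}\times(0,1)\times M .$$

The element $g_j$ acts on $S_j$ by $(v,t,\xi)\mapsto(g_jv,t,g_j\xi)$. It has no fixed points there, because $v_j\ne0$. By $(*)$, we have $h\circ g_j=g_j\circ h$ on $S_j$. Thus the zeros on $S_j$ fall into orbits of size $p$.

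If $p=2$, the number of boundary zeros is odd, contradicting (B). If $p$ is odd, then $g_j$ has odd order, so it preserves the orientations of $V$, $T$ and $M$. It therefore preserves the boundary orientation of $S_j$, and the $p$ zeros in an orbit have equal signs. The sum of all the signs is then $\pm1$ modulo $p$, again contradicting (B). ∎

## 6. The colorful version

We repeat the count with cones over chessboard complexes in place of balls. The enlargement of the color classes is taken from [3], and the degree $(p-1)!$ used below was computed in [3, 19].

*Proof of Theorem 1.5.* For $p=2$ the color condition is empty, so let $p$ be odd. We keep the notation of Section 3, with $G_i=\mathbb Z_p$. Let $W$ be the space of real functions on $\mathbb Z_p$ with sum zero, so that $V_i\cong W^{2n+1}$. Let $u_a\in W$ be the orthogonal projection of the indicator of $a\in\mathbb Z_p$. The $u_a$ are the vertices of a simplex centered at $0$, and any $p-1$ of them are linearly independent.

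Suppose that $\Delta_{N_i}$ uses $q_i$ colors. Add dummy vertices until every class has $p-1$ elements, and add one last dummy with its own color. Extend $f_i$ continuously to the larger simplex. There are $(q_i-2n-1)(p-1)$ dummies, which we split into groups of $p-1$.

In the enlarged deleted join, keep the faces in which vertices of equal color have distinct labels. They form the complex $X_i=Y_i*\mathbb Z_p$, where $Y_i$ is a join of $q_i$ chessboard complexes and $\mathbb Z_p$ corresponds to the last dummy. Put $X=\prod_iX_i$, a compact free $G$-subset of a permutation representation.

For each group of dummies, append to $\Phi$ one $W$-valued coordinate: the sum over the group of the weight of each dummy times $u_a$, where $a$ is its label. This coordinate vanishes only if all those weights vanish. Add the same copies of $W$ to $T$ and to $V_i$, and extend $\pi$ by zero. Conditions (1) and (2) persist, and now $V_i\cong W^{q_i}$. It suffices to show that $\Phi(X)$ meets $\pi(M)$.

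Define an equivariant linear map $\psi_i\colon X_i\to V_i$ as follows. A vertex of color $l$ with label $a$ goes to $u_a$ in the $l$-th summand. The last dummy with label $a$ goes to $a\cdot w_i$, where $w_i\in V_i$ is small and generic. Then $\psi_i$ maps $Y_i$ onto the boundary of a convex polytope around $0$, covering each facet $(p-1)!^{q_i}$ times. Each ridge of $Y_i$ leaves one vertex unlabeled, with two labels available for it. So the ridge lies in exactly two facets, and these have different images.

Put $B=\prod_i(Y_i*\{0\})\subseteq X$ and $\psi=(\psi_0,\dots,\psi_k)$. Orient the top-dimensional cells of $B$ by pulling back an orientation of $V$. Two cells sharing a wall induce opposite orientations on it. The unshared walls make up the sets $\{x\in B:x_i\in Y_i\}$, on which $G_i$ acts freely and preserves the boundary orientation. The map $\psi$ has $\prod_i(p-1)!^{q_i}$ zeros in $B$, all positive and all interior to top cells.

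Suppose that $\Phi(X)$ misses $\pi(M)$. As in Section 5, choose an equivariant polynomial map $Q$ with $Q(X)\cap\pi(M)=\emptyset$ such that $0$ is a regular value of

$$h(x,t,\xi)=(1-t)(o+\psi(x))+t\,Q(x)-\pi(\xi)$$

on $\sigma\times(0,1)\times M$ for every open cell $\sigma$ of $B$. Apply (B) over each top cell and add the results. The shared walls cancel, and the unshared walls contribute a multiple of $p$. There are no zeros at $t=1$, and those at $t=0$ contribute $\pm\prod_i(p-1)!^{q_i}$. This number is not divisible by $p$, a contradiction. ∎
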